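\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\h}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\Ff}{\mathcal F_{\mathrm{fin}}}
\newcommand{\M}{\mathcal M}
\newcommand{\Pn}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\cb}{\mathrm{cb}}

\begin{document}

\begin{center}{\Large\bf Hilbert transforms on $q$-deformed and\\[1mm] Yang--Baxter deformed Fock spaces}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Let $\M$ be the von Neumann algebra generated by the field operators in the Fock space over $\h$ deformed by a tracial Yang--Baxter operator $T$ with $\|T\|<1$. The $q$-Gaussian algebras, $-1<q<1$, are the basic examples. For a bounded operator $A$ in $\h$, the Hilbert transform $H_A$ applies $A$ to the first letter of every Wick word. When $T=0$ and $A$ is a change of signs, this is the free Hilbert transform, which Mei and Ricard (2017) proved to be completely bounded in $L^p(\M)$, $1<p<\infty$. We show that $H_A$ is bounded in $L^p(\M)$ for all $T$, all $A$ and all $1<p<\infty$, with a constant independent of $\dim\h$. The same holds for the creation and annihilation operators and for the gauge operator $\Lambda(A)$, which is the second natural deformation of the free Hilbert transform. Complete boundedness, however, does not survive the deformation. For the $q$-Gaussian algebras with $q\ne0$, the completely bounded norm of $\Lambda(A)$ in $L^p(\M)$ is equivalent to the Schatten $r$-norm of $A$, where $1/r=|1/2-1/p|$.
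}

\section{Introduction}

This paper is concerned with the $L^p$-boundedness of the map
\begin{equation}\label{HT}
H_A:\ W(h_1\otimes h_2\otimes\dots\otimes h_n)\mapsto W(Ah_1\otimes h_2\otimes\dots\otimes h_n).
\end{equation}
Here $A$ is a bounded operator in a Hilbert space $\h$, and $W$ is the Wick product in the Fock representation of the $q$-commutation relations
\begin{equation}\label{qCR}
a^-(f)a^+(g)=q\,a^+(g)a^-(f)+(f,g),\qquad -1<q<1.
\end{equation}
More generally, the number $q$ may be replaced by a Yang--Baxter operator $T$. The $L^p$-norm is that of the von Neumann algebra $\M$ generated by the field operators, with its vacuum trace. We call $H_A$ a {\it Hilbert transform}.

The Fock representation of \eqref{qCR} and its Yang--Baxter version are due to Bo\.zejko and Speicher \cite{BS91,BS94}, see also \cite{BKS}. Several parts of Gaussian analysis have been carried over to these algebras. Biane \cite{Biane} proved hypercontractivity, Bo\.zejko \cite{Bo98,Bo99} proved a Haagerup-type inequality and ultracontractivity, and Lust-Piquard \cite{LP99} studied Riesz transforms. Kr\'olak \cite{Kr} found the Wick formula for a general $T$, and Nou \cite{Nou} derived from it Khintchine inequalities with operator coefficients.

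For $q=0$, the algebra $\M$ is a free product. If $A$ multiplies each vector of a real orthonormal basis by $\pm1$, then $H_A$ multiplies a reduced word by a sign that depends on its first letter. The question whether such maps are bounded in $L^p$ goes back to Biane and Pisier (see \cite{MR}), and it was raised again by Ozawa \cite{Oz}. Junge, Parcet and Xu \cite{JPX} treated words of bounded length. Mei and Ricard \cite{MR} proved complete boundedness for all $1<p<\infty$ by means of a free version of Cotlar's identity \cite{Co}. Their theorem was extended to further multipliers on free products in \cite{MRX}, and to groups acting on tree-like spaces in \cite{GPX}.

These arguments use the tree structure of the words: when two reduced words are multiplied, the first letter cancels only if the whole first word does. For $q\ne0$, any letter of one word may be contracted with any letter of the other, and Cotlar's identity fails. The inequalities of \cite{Bo98,Bo99} show that $H_A$ is bounded in $L^2$, and that it is bounded in $L^p$ on the words of length $n$ with a constant that grows with $n$. To our knowledge, the boundedness of $H_A$ in $L^p$ has been open for every $q\ne0$ and every $p\neq2$.

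In this paper, we settle this problem for all $-1<q<1$ and $1<p<\infty$, and for every tracial Yang--Baxter operator with $\|T\|<1$. We follow the doubling scheme of Cotlar and Mei--Ricard. The new point is that the error in Cotlar's identity has homogeneous components which decay exponentially in the degree. As a result, the error is a bounded map from $L^2\times L^2$ into $\M$. The proof also applies to the gauge operators $\Lambda(A)$, which Anshelevich \cite{An} used to construct $q$-L\'evy processes. For $T=0$ one has $\Lambda(A)=H_A$.

With matrix coefficients, the answer differs from the free one. For $q\ne0$ and $p>2$, the transform $H_A$ need not be completely bounded, even when $A$ is a change of signs. For $q\ne0$ and $p\neq2$, we prove that
\[
\Lambda(A)\text{ is completely bounded in }L^p(\M)\iff A\in\Sc_r,\qquad \frac1r=\Big|\frac12-\frac1p\Big|,
\]
where $\Sc_r$ is the Schatten class. The obstruction is the transposition produced by a crossing. Related effects were used by Borst, Caspers, Klisse and Wasilewski \cite{BCKW} and by Caspers \cite{Ca} to distinguish the $q$-Gaussian algebras with infinitely many generators from the free ones.

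Section 2 contains the definitions, the results, and three consequences of them. All proofs are given in Section 3.

\section{Hilbert transforms on the deformed Fock space}

\subsection{The algebra $\M$ and the Wick formula}

Let $\h$ be the complexification of a real separable Hilbert space $\h_{\mathbb R}$. Scalar products are linear in the second argument. We fix $\theta\in(0,1)$ and a self-adjoint operator $T$ in $\h^{\otimes2}$, and write $T_i$ for $T$ acting on the factors $i,i+1$ of $\h^{\otimes n}$. We assume that
\begin{itemize}
\item[(T1)] $\|T\|\le\theta$;
\item[(T2)] $T_1T_2T_1=T_2T_1T_2$;
\item[(T3)] for $h_1,\dots,h_4\in\h_{\mathbb R}$, the number $(h_1\otimes h_2,T(h_4\otimes h_3))$ is invariant under cyclic permutations of $(h_1,h_2,h_3,h_4)$.
\end{itemize}
The letter $C$ denotes constants that depend only on $\theta$, and $C_p$ denotes constants that depend only on $\theta$ and $p$.

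\begin{rem}
The relations \eqref{qCR} correspond to $T=q\Sigma$, where $\Sigma(f\otimes g)=g\otimes f$. Another example is $(Tf)(s,t)=Q(s,t)f(t,s)$ over an $L^2$-space, where $Q$ is a real symmetric kernel with $\sup|Q|<1$. It includes the $q_{ij}$-commutation relations with real coefficients.
\end{rem}

For a permutation $\pi\in S_n$ with reduced expression $\pi=s_{i_1}\dotsm s_{i_l}$, put $T_\pi:=T_{i_1}\dotsm T_{i_l}$. The operator $\Pn_n:=\sum_{\pi\in S_n}T_\pi$ is positive and invertible \cite{BS94,Bo98}. Let $\F_n$ be the space $\h^{\otimes n}$ with the scalar product $(\cdot,\Pn_n\cdot)$, and let $\F_0:=\mathbb C\Omega$. We denote by $\F$ the Hilbert sum of the spaces $\F_n$, and by $\Ff$ their algebraic sum. The projection of $\F$ onto $\F_n$ is denoted by $E_n$.

The creation and annihilation operators are $a^+(h)\xi:=h\otimes\xi$ and $a^-(h):=a^+(h)^*$. Let $\M$ be the von Neumann algebra generated by $a^+(h)+a^-(h)$, $h\in\h_{\mathbb R}$, and let $\tau(x):=(\Omega,x\Omega)$. By (T3), the map
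\[
J(h_1\otimes\dots\otimes h_n):=\bar h_n\otimes\dots\otimes\bar h_1
\]
is an antiunitary involution of $\F$.

Let $m_{j,k}:\F_j\otimes\F_k\to\F_{j+k}$ be the concatenation of tensors, i.e., the identity map of $\h^{\otimes(j+k)}$. Let $\R_{j,k}$ be the sum of $T_\pi$ over the shortest representatives $\pi$ of the cosets $(S_j\times S_k)\pi$. Then
\begin{equation}\label{fact}
\Pn_{j+k}=(\Pn_j\otimes\Pn_k)\R_{j,k},\qquad\text{and hence}\quad m_{j,k}^*=\R_{j,k}.
\end{equation}
We write $m$ for the map that equals $m_{j,k}$ on each $\F_j\otimes\F_k$, and we set $m^*\xi:=\sum_{j,k}m_{j,k}^*E_{j+k}\xi$ for $\xi\in\Ff$.

We identify $\alpha\otimes\beta\in\F_j\otimes\F_k$ with the operator $\gamma\mapsto(J\beta,\gamma)\alpha$. Thus $\F_j\otimes\F_k$ becomes the space of Hilbert--Schmidt operators from $\F_k$ to $\F_j$. An operator $B\otimes\one$ becomes left multiplication by $B$, and $m(X^*)=Jm(X)$. We denote by $\Delta(\xi)$ the operator in $\F$ that corresponds to $m^*\xi$. Equivalently,
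\begin{equation}\label{Hankel}
(\alpha,\Delta(\xi)\gamma)_\F=(\alpha\otimes J\gamma,\xi)_\F,\qquad\alpha,\gamma\in\Ff.
\end{equation}

For operators $X,Y$ in $\Ff$ that map each $\F_n$ boundedly into a finite sum of the spaces $\F_k$, we define
\[
X\star Y:=m(X\otimes Y)m^*.
\]
This product is associative, because concatenation is associative. Its unit is $E_0$.

The following theorem collects the known results that we need. Formula \eqref{Wick} is Kr\'olak's normal ordering formula, written in our notation.

\begin{thm}[\cite{BS94,Kr,Nou}]
The vector $\Omega$ is cyclic for $\M$, and $\tau$ is a faithful normal trace. For each $\xi\in\Ff$, there is a unique $W(\xi)\in\M$ with $W(\xi)\Omega=\xi$. One has $W(\xi)^*=W(J\xi)$ and
\begin{equation}\label{Wick}
W(\xi)=\Delta(\xi)\star\one\quad\text{on }\Ff.
\end{equation}
\end{thm}

From now on, we identify $\xi$ with $W(\xi)$. Then $\F=L^2(\M)$, and $\Ff$ is a weakly dense $*$-subalgebra of $\M$. We write $\|x\|_p:=\tau(|x|^p)^{1/p}$, and $\|x\|_\infty$ is the operator norm.

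\subsection{Boundedness in $L^p(\M)$}

For a bounded operator $A$ in $\h$, we define $H_A$ and $\Lambda(A)$ to be zero on $\F_0$. On $\F_n$, $n\ge1$, we set
\begin{align*}
H_A&:=m_{1,n-1}(A\otimes\one)m_{1,n-1}^{-1},\\
\Lambda(A)&:=m_{1,n-1}(A\otimes\one)m_{1,n-1}^*.
\end{align*}
The first operator is \eqref{HT}. The second is the gauge operator $\sum_ia^+(Ae_i)a^-(e_i)$, where $(e_i)$ is an orthonormal basis. It satisfies $\Lambda(A)^*=\Lambda(A^*)$.

\begin{thm}\label{main}
Let $1<p<\infty$, $p^*:=\max\{p,p/(p-1)\}$ and $\kappa:=\log_2(1+\sqrt2)$. For every bounded operator $A$ in $\h$ and every $x\in\Ff$,
\[
\|H_Ax\|_p+\|\Lambda(A)x\|_p\le C\,(p^*)^{\kappa}\,\|A\|\,\|x\|_p.
\]
Hence $H_A$ and $\Lambda(A)$ extend to bounded operators in $L^p(\M)$.
\end{thm}

\subsection{Complete boundedness}

We equip $M_d\otimes\M$ with the trace $\operatorname{Tr}\otimes\tau$. The completely bounded norm $\|B\|_{\cb,p}$ of an operator $B$ in $L^p(\M)$ is the supremum over $d$ of the norms of $\mathrm{id}\otimes B$ in $L^p(M_d\otimes\M)$, see \cite{PX}. We define $r(p)\in(2,\infty]$ by
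\[
\frac1{r(p)}=\Big|\frac12-\frac1p\Big|.
\]
By $\|\cdot\|_{\Sc_\infty}$ we mean the operator norm.

\begin{thm}\label{cbthm}
Let $1<p<\infty$.

(i) For every $T$ satisfying {\rm(T1)--(T3)},
\[
\|\Lambda(A)\|_{\cb,p}\le C_p\|A\|_{\Sc_{r(p)}}.
\]

(ii) Let $T=q\Sigma$ with $0<|q|=\theta<1$. Then, conversely,
\[
\|A\|_{\Sc_{r(p)}}\le C\|\Lambda(A)\|_{\cb,p}.
\]
\end{thm}

The next proposition shows that the completely bounded form of the theorem of Mei and Ricard is also false for $H_A$.

\begin{prop}\label{notcb}
Let $T=q\Sigma$ with $0<|q|<1$, and let $2<p<\infty$. Let $A$ be the orthogonal projection onto the complexification of a closed subspace of $\h_{\mathbb R}$ of infinite dimension and infinite codimension. Then neither $H_A$ nor $H_{2A-\one}$ is completely bounded in $L^p(\M)$.
\end{prop}

\subsection{Creation operators, square functions and compactness}

\begin{cor}\label{creation}
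For $1<p<\infty$ and $h\in\h$, we have $\|a^\pm(h)\|_{\cb,p}\le C_p\|h\|$.
\end{cor}

The decomposition of Wick words according to their first letter is unconditional. This gives an inequality of Rosenthal type whose constants do not depend on the length of the words.

\begin{cor}\label{square}
Let $A_1,\dots,A_N$ be orthogonal projections in $\h$ whose sum is $\one$. Let $2\le p<\infty$, $x\in L^p(\M)$, $\tau(x)=0$, and $x_i:=H_{A_i}x$. Then
\[
C_p^{-1}\|x\|_p\le\Big\|\Big(\sum_ix_i^*x_i\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_ix_ix_i^*\Big)^{1/2}\Big\|_p\le C_p\|x\|_p.
\]
\end{cor}

We also obtain the deformed version of the compactness property that Ozawa \cite{Oz} asked about for free groups and that was proved for them in \cite{MR}.

\begin{cor}\label{compact}
Let $\dim\h<\infty$, $2<p<\infty$, and let $B$ be $H_A$ or $\Lambda(A)$. For every $y\in\M$, the map $x\mapsto B(xy)-B(x)y$ is compact from $L^p(\M)$ to $L^2(\M)$.
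\end{cor}

\begin{rem}
The assumptions on $p$ and $\|T\|$ cannot be dropped. For $T=0$ and $\h=\mathbb C$, the annihilation operator is
\[
f\mapsto\int\frac{f(\cdot)-f(t)}{\,\cdot\,-t}\,\sigma(dt),
\]
where $\sigma$ is the semicircle law. This singular integral is unbounded in $L^1$ and in $L^\infty$. For $q=\pm1$ and $\dim\h=\infty$, the operator $\Lambda(\one)$ is the number operator, which is unbounded already in $L^2$. We do not treat estimates of weak type $(1,1)$, and we do not claim that the exponent $\kappa$ is optimal.
\end{rem}

\section{Proofs}

Unless stated otherwise, $x$ and $y$ belong to $M_d\otimes\Ff$. We keep the same notation for a linear map and for its tensor product with the identity of $M_d$. In particular, $\Delta(x)$ is an operator in $\mathbb C^d\otimes\F$. No constant depends on $d$.

We have $\Delta(x^*)=\Delta(x)^*$. Applying \eqref{Wick} to the vector $y^*$, we get the product formula
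\begin{equation}\label{product}
xy^*=m\big(\Delta(x)\Delta(y)^*\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $U_0:=\one$ and $U_j:=T_1T_2\dotsm T_j$, so that $\R_{1,n}=U_0+U_1+\dots+U_n$. Our first lemma is known \cite{BS94,Bo98}, and the factorization in its proof goes back to Zagier \cite{Za}. We include the short argument.

\begin{lemma}\label{basic}
We have $\|m_{j,k}\|\le C$ and $\|m_{1,n}^{-1}\|\le C$. The operator $U_j:\F_j\otimes\h\to\h\otimes\F_j$ has norm at most $\theta^j$, and its adjoint is $U_j^*=T_j\dotsm T_1$.
\end{lemma}

\begin{proof}
If $P,P'\ge0$ and $P=P'R$, then $P^2=P'RR^*P'\le\|R\|^2P'^2$, and therefore $P\le\|R\|P'$. By \eqref{fact}, it thus suffices to bound $\R_{j,k}$ and $\R_{1,n}^{-1}$ in the undeformed norm. The norm of $\R_{j,k}$ is at most the Gaussian binomial coefficient $\binom{j+k}{j}_\theta\le\prod_{i\ge1}(1-\theta^i)^{-1}$.

By (T2), $U_nT_i=T_{i+1}U_n$ for $i<n$. Hence $T_1U_nU_i=U_{i+1}U_n$ for $0\le i<n$, which gives
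\[
\R_{1,n}(\one-U_n)=(\one-T_1U_n)(\R_{1,n-1}\otimes\one).
\]
By induction, $\|\R_{1,n}^{-1}\|\le\prod_{i\ge1}(1+\theta^i)(1-\theta^{i+1})^{-1}$.

Finally, $U_j$ intertwines $\Pn_j\otimes\one$ with $\one\otimes\Pn_j$, and so it intertwines their square roots. Therefore its norm and its adjoint are the same as in the undeformed spaces.
\end{proof}

Next we compare the operator norms of $x$ and $\Delta(x)$. Part (ii) below is due to Bo\.zejko \cite{Bo99} and Nou \cite{Nou}. In part (i), we invert the Wick formula by the antipode of the braided tensor algebra. For $T=q\Sigma$, a similar inversion was used by Avsec \cite{Av}.

\begin{lemma}\label{norms}
(i) $\|\Delta(x)\|\le C\|x\|_\infty$.

(ii) If $x=E_nx$, then $\|x\|_\infty\le C(n+1)\|\Delta(x)\|$. If also $d=1$, then $\|x\|_\infty\le C(n+1)\|x\|_2$.

(iii) $\|\Delta(E_n(xy^*))\|\le C(n+1)^2\|\Delta(x)\|\,\|\Delta(y)\|$.
\end{lemma}

\begin{proof}
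Let $m_{\bullet,k}:\F\otimes\F_k\to\F$ and $m_{j,\bullet}:\F_j\otimes\F\to\F$ be the concatenation maps. They are orthogonal sums of the operators $m_{j,k}$, so their norms are at most $C$.

(i) Let $w_k$ be the longest element of $S_k$. Put $K_k:=(-1)^kT_{w_k}$ and $K:=\bigoplus_kK_k$. Since $T_{w_k}T_i=T_{k-i}T_{w_k}$, the operator $K_k$ commutes with $\Pn_k$. Hence its norm in $\F_k$ is at most $\theta^{k(k-1)/2}$.

We claim that $\one\star K=E_0$. On $\F_n$, $n\ge1$, we have
\[
\one\star K=\sum_{k=0}^n(-1)^k(\one\otimes T_{w_k})\R_{n-k,k}.
\]
Up to its sign, the $k$th term is the sum of $T_\pi$ over those rearrangements of $1,\dots,n$ whose first $n-k$ entries increase and whose last $k$ entries decrease. Such a rearrangement increases up to the entry $n$ and then decreases. If $n$ stands in position $i$, the rearrangement occurs exactly for $n-k=i-1$ and $n-k=i$, with opposite signs. This proves the claim.

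By \eqref{Wick} and associativity,
\begin{equation}\label{inverse}
\Delta(x)=x\star K=\sum_{k\ge0}m_{\bullet,k}(x\otimes K_k)m_{\bullet,k}^*,
\end{equation}
and (i) follows.

(ii) The only nonzero blocks of $\Delta(x)$ are $E_j\Delta(x)E_{n-j}$, $0\le j\le n$, and $\|\Delta(x)\|$ is the largest of their norms. By \eqref{Wick},
\[
x=\sum_{j=0}^nm_{j,\bullet}\big(E_j\Delta(x)E_{n-j}\otimes\one\big)m_{n-j,\bullet}^*.
\]
This gives the first estimate. For $d=1$, each block has Hilbert--Schmidt norm $\|m_{j,n-j}^*x\|\le C\|x\|_2$.

(iii) Let $Q:=E_0+\dots+E_n$. In this paragraph, products with $Q$ are compositions of operators in $\mathbb C^d\otimes\F$. By \eqref{Wick},
\[
Qx=\sum_{k=0}^nQ\,m_{\bullet,k}(\Delta(x)\otimes\one)m_{\bullet,k}^*,
\]
so that $\|Qx\|\le C(n+1)\|\Delta(x)\|$. Since $Qm_{\bullet,k}=Qm_{\bullet,k}(Q\otimes\one)$, formula \eqref{inverse} gives $\|Q\Delta(z)Q\|\le C\|QzQ\|$ for every $z$. Each nonzero block of $\Delta(E_nz)$ is a block of $Q\Delta(z)Q$. Taking $z=xy^*$, we get
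\[
\|\Delta(E_n(xy^*))\|\le C\|Qx\|\,\|Qy\|,
\]
which proves (iii).
\end{proof}

In the rest of the proof, $\|A\|\le1$, $\|A'\|\le1$, and $(B,B')$ is one of the pairs
\begin{equation}\label{pairs}
(H_A,H_{A'}),\qquad(H_A^*,H_{A'}^*),\qquad(\Lambda(A),\Lambda(A')).
\end{equation}
We put $\widetilde B:=JBJ$, i.e., $\widetilde B(x)=B(x^*)^*$. All these operators preserve the degree, and by Lemma \ref{basic} their norms in $\F$ are at most $C$. The following lemma says that $B$ acts essentially on the beginning of a word.

\begin{lemma}\label{local}
For all $j,k,n\ge0$,
\begin{align}
\|Bm_{j,k}-m_{j,k}(B\otimes\one)\|&\le C\theta^j,\label{loc1}\\
\|m_{j,k}^*B-(B\otimes\one)m_{j,k}^*\|&\le C\theta^j,\label{loc2}\\
\|(B\widetilde{B'}-\widetilde{B'}B)E_n\|&\le C\theta^n.\label{loc3}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{loc2} for $B$ is equivalent to \eqref{loc1} for $B^*$. Both are trivial if $j=0$ or $k=0$, so let $j,k\ge1$.

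For $B=H_A$, the left-hand side of \eqref{loc1} vanishes. To prove \eqref{loc2} for $H_A$, we split $\R_{j,k}$ according to the group into which the first letter is sent:
\[
\R_{j,k}=\one\otimes\R_{j-1,k}+G,\qquad G:=U_j^*(\one\otimes\R_{j,k-1}).
\]
The first summand commutes with $A\otimes\one$. The operator $G$ is the composition
\[
\F_{j+k}\to\h\otimes\F_{j+k-1}\to\h\otimes\F_j\otimes\F_{k-1}\to\F_j\otimes\h\otimes\F_{k-1}\to\F_j\otimes\F_k
\]
of $m_{1,j+k-1}^{-1}$, $\one\otimes m_{j,k-1}^*$, $U_j^*\otimes\one$ and $\one\otimes m_{1,k-1}$. By Lemma \ref{basic}, $\|G\|\le C\theta^j$. This proves \eqref{loc1} and \eqref{loc2} for $H_A$, and hence for $H_A^*$.

On $\F_n$ we have $\Lambda(A)=(A\otimes\one)(U_0+\dots+U_{n-1})$. Therefore, for $j\ge0$ and $k\ge1$,
\begin{equation}\label{cross}
\Lambda(A)m_{j,k}-m_{j,k}(\Lambda(A)\otimes\one)=(A\otimes\one)\,U_j\,(\one\otimes\R_{1,k-1}).
\end{equation}
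The right-hand side factors as
\[
\F_j\otimes\F_k\to\F_j\otimes\h\otimes\F_{k-1}\to\h\otimes\F_j\otimes\F_{k-1}\to\F_{j+k},
\]
so its norm is at most $C\theta^j$. Since $\Lambda(A)^*=\Lambda(A^*)$, both \eqref{loc1} and \eqref{loc2} hold for $\Lambda(A)$.

For the first pair in \eqref{pairs}, $B$ acts on the first letter and $\widetilde{B'}$ acts on the last one. They commute on $\F_n$ for $n\ge2$, and so do their adjoints. For the third pair, $\widetilde{B'}=m_{n-1,1}(\one\otimes JA'J)m_{n-1,1}^*$ on $\F_n$, $n\geq1$. By \eqref{loc1} and \eqref{loc2}, both $B\widetilde{B'}$ and $\widetilde{B'}B$ lie within $C\theta^{n-1}$ of $m_{n-1,1}(B\otimes JA'J)m_{n-1,1}^*$. This proves \eqref{loc3}.
\end{proof}

The error in Cotlar's identity is
\begin{equation}\label{Cotlar}
\rho(x,y):=B(x)B'(y)^*-B\big(xB'(y)^*\big)-\widetilde{B'}\big(B(x)y^*\big)+B\widetilde{B'}(xy^*).
\end{equation}
To estimate it, we define
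\begin{align*}
D_j(x)&:=E_j\big(\Delta(Bx)-B\Delta(x)\big),\\
N_B(x)&:=\sup_{j\ge0}\big(\|E_j\Delta(x)\|_{\Sc_4}+\theta^{-j}\|D_j(x)\|_{\Sc_4}\big).
\end{align*}

\begin{lemma}\label{error}
For all $n\ge0$,
\[
\|E_n\rho(x,y)\|_2\le C(n+1)\,\theta^{n/2}N_B(x)N_{B'}(y).
\]
\end{lemma}

\begin{proof}
By homogeneity, we may assume that $N_B(x)\le1$ and $N_{B'}(y)\le1$. Put
\[
X_j:=E_j\Delta(x),\quad X_j':=E_j\Delta(Bx),\quad Y_k:=E_k\Delta(y),\quad Y_k':=E_k\Delta(B'y).
\]
All these operators have $\Sc_4$-norm at most $C$. By \eqref{product}, $E_n\rho(x,y)=\sum_{j+k=n}\rho_{j,k}$, where
\[
\rho_{j,k}:=m(X_j'Y_k'^*)-Bm(X_jY_k'^*)-\widetilde{B'}m(X_j'Y_k^*)+B\widetilde{B'}m(X_jY_k^*).
\]

For $Z\in\{Y_k,Y_k'\}$, let
\[
u(Z):=m(X_j'Z^*)-Bm(X_jZ^*)=m(D_j(x)Z^*)+\big[m(BX_jZ^*)-Bm(X_jZ^*)\big].
\]
By Lemma \ref{basic}, inequality \eqref{loc1}, and H\"older's inequality $\|XZ^*\|_{\Sc_2}\le\|X\|_{\Sc_4}\|Z\|_{\Sc_4}$, we have $\|u(Z)\|_2\le C\theta^j$.

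For $Z\in\{X_j,X_j'\}$, let
\[
v(Z):=m(ZY_k'^*)-\widetilde{B'}m(ZY_k^*).
\]
Then $v(Z)^*=m(Y_k'Z^*)-B'm(Y_kZ^*)$, and the same argument gives $\|v(Z)\|_2\le C\theta^k$.

The four terms of $\rho_{j,k}$ can be grouped in two ways:
\begin{align*}
\rho_{j,k}&=v(X_j')-Bv(X_j)\\
&=u(Y_k')-\widetilde{B'}u(Y_k)+(B\widetilde{B'}-\widetilde{B'}B)m(X_jY_k^*).
\end{align*}
The first line gives $\|\rho_{j,k}\|_2\le C\theta^k$. The second line and \eqref{loc3} give $\|\rho_{j,k}\|_2\le C\theta^j$. Since $\max\{j,k\}\ge n/2$, the lemma follows.
\end{proof}

The Hilbert--Schmidt norms of the blocks of $E_j\Delta(x)$ and $D_j(x)$ are controlled by Lemma \ref{basic} and \eqref{loc2}. Summing their squares over $k$, we get
\begin{equation}\label{S2}
\|E_j\Delta(x)\|_{\Sc_2}\le C\|x\|_2,\qquad\|D_j(x)\|_{\Sc_2}\le C\theta^j\|A\|\,\|x\|_2.
\end{equation}
Hence $N_B(x)\le C\|x\|_2$. Now let $d=1$. Lemma \ref{norms}(ii) and Lemma \ref{error} yield
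\begin{equation}\label{smooth}
\|\rho(x,y)\|_\infty\le C\sum_{n\ge0}(n+1)^2\theta^{n/2}\|x\|_2\|y\|_2\le C\|x\|_2\|y\|_2.
\end{equation}

Take $B'=B$ and $y=x$. Suppose that $B$ has norm at most $c_p$ in $L^p(\M)$ for some $p\ge2$. Then so does $\widetilde B$. By \eqref{Cotlar}, \eqref{smooth} and H\"older's inequality,
\begin{equation}\label{doubling}
\|Bx\|_{2p}^2=\|B(x)B(x)^*\|_p\le2c_p\|x\|_{2p}\|Bx\|_{2p}+(c_p^2+C)\|x\|_{2p}^2.
\end{equation}
All these norms are finite, because $Bx\in\Ff$. Solving the quadratic inequality, we see that we may take $c_{2p}=(1+\sqrt2)c_p+C$. Since $c_2\le C$, we get $c_p\le Cp^\kappa$ for $p=2,4,8,\dots$, and then for all $p\ge2$ by interpolation. The list \eqref{pairs} is closed under taking adjoints, so duality gives the case $1<p<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cbthm}]
Since $\Lambda(A)^*=\Lambda(A^*)$, duality allows us to assume that $p\ge2$. The case $p=2$ is clear, because $\Lambda(A)=A$ on $\F_1$ and $\|\Lambda(A)\|\le C\|A\|$. We take $B=\Lambda(A)$ and $B'=\Lambda(A')$, and first estimate $D_j(x)$ in the operator norm.

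\begin{lemma}\label{HS}
We have $\|D_j(x)\|\le C\theta^j\|A\|_{\Sc_2}\|\Delta(x)\|$. Consequently,
\begin{equation}\label{endpoint}
\|\Delta(Bx)\|+\|\Delta(\widetilde Bx)\|\le C\|A\|_{\Sc_2}\|\Delta(x)\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $\h_{\mathbb R}$. Put $b_i:=Ja^-(e_i)J$, and define $V_i:\F_j\to\F_{j+1}$ by
\[
V_i\alpha:=(A^*\otimes\one)U_j(\alpha\otimes e_i).
\]
We have $\R_{1,k-1}\zeta=m_{1,k-1}^*\zeta=\sum_ie_i\otimes a^-(e_i)\zeta$ for $\zeta\in\F_k$. In particular, $\sum_ib_i^*b_i\le C$.

Let $d=1$, $\alpha\in\F_j$ and $\gamma\in\F_k$. By \eqref{Hankel}, and by \eqref{cross} applied to $A^*$,
\begin{align*}
(\alpha,D_j(x)\gamma)&=\big(\Lambda(A^*)(\alpha\otimes J\gamma)-(\Lambda(A^*)\alpha)\otimes J\gamma,\ x\big)\\
&=\sum_i(V_i\alpha\otimes Jb_i\gamma,x)=\sum_i(V_i\alpha,\Delta(x)b_i\gamma).
\end{align*}
Thus $D_j(x)=\sum_iV_i^*\Delta(x)b_i$. By linearity, this formula holds for every $d$. By the Cauchy--Schwarz inequality, it remains to show that
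\begin{equation}\label{Vi}
\sum_i\|V_i\alpha\|^2\le C\theta^{2j}\|A\|_{\Sc_2}^2\|\alpha\|^2.
\end{equation}

Let $(\cdot,\cdot)_0$ be the undeformed scalar product. We claim that, for $h\in\h$, $e\in\h_{\mathbb R}$ and $\alpha,\beta\in\h^{\otimes j}$,
\begin{equation}\label{rotate}
\big(h\otimes\beta,U_j(\alpha\otimes e)\big)_0=\big(\beta\otimes e,U_j^*(\bar h\otimes\alpha)\big)_0.
\end{equation}
This is obvious for $j=0$, and for $j=1$ it is (T3). For $\alpha=\alpha'\otimes f$ and $\beta=\beta'\otimes g$, the equality $U_j=U_{j-1}T_j$ shows that the two sides of \eqref{rotate} are, respectively,
\begin{gather*}
\sum_l\big(h\otimes\beta',U_{j-1}(\alpha'\otimes e_l)\big)_0\,\big(e_l\otimes g,T(f\otimes e)\big)_0,\\
\sum_l\big(\beta'\otimes e_l,U_{j-1}^*(\bar h\otimes\alpha')\big)_0\,\big(g\otimes e,T(e_l\otimes f)\big)_0.
\end{gather*}
Hence \eqref{rotate} follows by induction.

Write $V_i\alpha=\sum_le_l\otimes\alpha_{li}$. Formula \eqref{rotate} with $h=Ae_l$ says that $\sum_i\alpha_{li}\otimes e_i=U_j^*(\overline{Ae_l}\otimes\alpha)$. By Lemma \ref{basic},
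\[
\sum_i\|V_i\alpha\|_{\F_{j+1}}^2\le C\sum_{l,i}\|\alpha_{li}\|_{\F_j}^2\le C\theta^{2j}\sum_l\|Ae_l\|^2\|\alpha\|_{\F_j}^2,
\]
which is \eqref{Vi}.

Finally, $\Delta(Bx)=B\Delta(x)+\sum_jD_j(x)$ and $\Delta(\widetilde Bx)=\Delta(B(x^*))^*$. This gives \eqref{endpoint}.
\end{proof}

(i) We use multilinear complex interpolation \cite[Theorem 4.4.1]{BL} in the scales $L^p$ and $\Sc_p$, see \cite{PX}. The maps below are continuous for the $L^2$-norm or the $L^4$-norm. By Kaplansky's density theorem, their $L^\infty$-estimates therefore extend from $M_d\otimes\Ff$ to $M_d\otimes\M$. The conjugate-linear variables $y$ and $A'$ are made linear by the isometries $y\mapsto y^*$ and $A'\mapsto JA'J$.

Interpolating between \eqref{S2} and Lemma \ref{norms}(i), we get
\begin{equation}\label{Sp}
\|E_j\Delta(x)\|_{\Sc_p}\le C\|x\|_p,\qquad2\le p\le\infty.
\end{equation}
The map $(A,x)\mapsto D_j(x)$ is bilinear. Interpolating between \eqref{S2} and Lemma \ref{HS}, we get
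\[
\|D_j(x)\|_{\Sc_4}\le C\theta^j\|A\|_{\Sc_4}\|x\|_4.
\]
Thus $N_B(x)\le C\|x\|_4$ whenever $\|A\|_{\Sc_4}\le1$. By Lemma \ref{error} and homogeneity,
\begin{equation}\label{end2}
\|E_n\rho(x,y)\|_2\le C(n+1)\theta^{n/2}\|A\|_{\Sc_4}\|A'\|_{\Sc_4}\|x\|_4\|y\|_4.
\end{equation}

For the operator norm, we estimate the four terms of \eqref{Cotlar} separately. Let $z$ be any of them. The operators $B$ and $\widetilde{B'}$ commute with $E_n$, so \eqref{endpoint} and Lemma \ref{norms}(iii) give
\[
\|\Delta(E_nz)\|\le C(n+1)^2\|A\|_{\Sc_2}\|A'\|_{\Sc_2}\|\Delta(x)\|\,\|\Delta(y)\|.
\]
By Lemma \ref{norms}(i) and (ii),
\begin{equation}\label{endinf}
\|E_n\rho(x,y)\|_\infty\le C(n+1)^3\|A\|_{\Sc_2}\|A'\|_{\Sc_2}\|x\|_\infty\|y\|_\infty.
\end{equation}

Let $2\le p<\infty$. We interpolate between \eqref{end2} and \eqref{endinf} with the weights $2/p$ and $1-2/p$. The resulting Schatten exponent is $r(2p)$, and the resulting constant is at most $C(n+1)^3\theta^{n/p}$. Summing over $n$, we obtain
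\begin{equation}\label{cberror}
\|\rho(x,y)\|_p\le C_p\|A\|_{\Sc_{r(2p)}}\|A'\|_{\Sc_{r(2p)}}\|x\|_{2p}\|y\|_{2p}.
\end{equation}

Suppose that (i) holds for $p$, and let $\|A\|_{\Sc_{r(2p)}}\le1$. Since $r(2p)\le r(p)$, we have $\|\widetilde B\|_{\cb,p}=\|B\|_{\cb,p}\le C_p$. Using \eqref{cberror} in place of \eqref{smooth}, we get inequality \eqref{doubling} for every $d$, with constants $C_p$. Hence (i) holds for $2p$. This proves (i) for $p=2,4,8,\dots$. For $p\ge2$, the number $1/r(p)$ is an affine function of $1/p$. The remaining cases therefore follow by interpolation of the bilinear map $(A,x)\mapsto\Lambda(A)x$.

(ii) Let $p>2$ and $r:=r(p)$. Take orthonormal systems $f_1,\dots,f_d$ in $\h$ and $e_1,\dots,e_d$ in $\h_{\mathbb R}$. Let $\delta_i$ be the basis vectors of $\mathbb C^d$, and let $\varepsilon_{li}$ be the matrix units. For $c\in\mathbb C^d$, put
\[
\eta_c:=\sum_{i,l=1}^dc_i\,\varepsilon_{li}\otimes(f_i\otimes e_l),\qquad x_c:=(\one+T)^{-1}\eta_c\in M_d\otimes\F_2.
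\]
Clearly, $\|x_c\|_2\le C\sqrt d\,\|c\|_{\ell^2}$.

The operator $\Delta(x_c)$ has three blocks. Since $m_{1,1}^*=\one+T$, the block $E_1\Delta(x_c)E_1$ is $\eta_c$. It maps $\delta_i\otimes e_l$ to $c_i\delta_l\otimes f_i$, so its norm is $\|c\|_{\ell^\infty}$. The other two blocks have norms at most
\[
C\Big\|\sum_{i,l}|c_i|^2\varepsilon_{li}^*\varepsilon_{li}\Big\|^{1/2}\quad\text{and}\quad C\Big\|\sum_{i,l}|c_i|^2\varepsilon_{li}\varepsilon_{li}^*\Big\|^{1/2},
\]
and both numbers are at most $C\sqrt d\,\|c\|_{\ell^\infty}$. By Lemma \ref{norms}(ii), $\|x_c\|_\infty\le C\sqrt d\,\|c\|_{\ell^\infty}$. Interpolation of the linear map $c\mapsto x_c$ gives
\begin{equation}\label{test}
\|x_c\|_p\le C\sqrt d\,\|c\|_{\ell^p}.
\end{equation}

We have $\Lambda(A)x_c=(A\otimes\one)\eta_c$. Hence
\begin{equation}\label{transpose}
E_1\Delta(\Lambda(A)x_c)=A\,E_1\Delta(x_c)+qY,\qquad Y:=\sum_{i,l}c_i\,\varepsilon_{li}\otimes(e_l\otimes Af_i).
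\end{equation}
The range of the operator $Y$ is contained in the line spanned by $\sum_l\delta_l\otimes e_l$. Therefore
\[
\|Y\|_{\Sc_p}=\|Y\|_{\Sc_2}=\sqrt d\,\Big(\sum_i|c_i|^2\|Af_i\|^2\Big)^{1/2}.
\]
By \eqref{Sp}, \eqref{test} and \eqref{transpose},
\[
|q|\Big(\sum_i|c_i|^2\|Af_i\|^2\Big)^{1/2}\le C\big(\|\Lambda(A)\|_{\cb,p}+\|A\|\big)\|c\|_{\ell^p}.
\]
On $\F_1$ the $L^2$-norm and the $L^p$-norm are equivalent by Lemma \ref{norms}(ii), so that $\|A\|\le C\|\Lambda(A)\|_{\cb,p}$. Since $1/2=1/p+1/r$, taking the supremum over $c$ gives
\[
\Big(\sum_i\|Af_i\|^r\Big)^{1/r}\le C\|\Lambda(A)\|_{\cb,p}.
\]
For $r\ge2$, the supremum of the left-hand side over all finite orthonormal systems is $\|A\|_{\Sc_r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{notcb}]
In the preceding construction, take $f_i$ in the range of $A$, take $e_l$ in the kernel of $A$, and let $c_i=1$. Any $d$ is allowed. Since $(\one+T)^{-1}=(1-q^2)^{-1}(\one-T)$, we have
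\[
H_Ax_c=(1-q^2)^{-1}\eta_c=(1-q^2)^{-1}\Lambda(A)x_c.
\]
Now $\|Y\|_{\Sc_p}=d$. Formulas \eqref{Sp}, \eqref{test} and \eqref{transpose} give
\[
|q|\,d\le C\big(\|H_A\|_{\cb,p}+1\big)\,d^{1/2+1/p}.
\]
Letting $d\to\infty$, we get $\|H_A\|_{\cb,p}=\infty$. Finally, $H_{2A-\one}=2H_A-H_\one$, and the map $H_\one x=x-\tau(x)$ is completely bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{creation}]
Adjoin to $\h_{\mathbb R}$ a unit vector $e$ orthogonal to it, and extend $T$ by zero on the orthogonal complement of $\h^{\otimes2}$. Conditions (T1)--(T3) remain valid. The space $\F$ is a subspace of the new Fock space, and the new field operators of the vectors from $\h_{\mathbb R}$ restrict to the old ones on it. Hence $\M$ embeds into the new algebra with preservation of the trace.

For $x\in\Ff$ we have $W(e)x=e\otimes x$, and $U_j(e\otimes x)=0$ for $j\ge1$. Thus, for the rank one operator $A:=(e,\cdot)h$,
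\[
a^+(h)x=\Lambda(A)\big(W(e)x\big).
\]
Left multiplication by $W(e)$ has completely bounded norm at most $C$. Hence Theorem \ref{cbthm}(i) gives the estimate for $a^+(h)$. The estimate for $a^-(h)$ follows by duality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{square}]
For signs $\epsilon_i=\pm1$, let $A:=\sum_i\epsilon_iA_i$. Then $H_Ax=\sum_i\epsilon_ix_i$ and $H_A^2x=x$. By Theorem \ref{main}, the norm $\|\sum_i\epsilon_ix_i\|_p$ is equivalent to $\|x\|_p$, uniformly in the signs. By the noncommutative Khintchine inequality \cite{LP86}, its average over the signs is equivalent to the sum of the two square function norms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
For $h\in\h_{\mathbb R}$, right multiplication by $W(h)$ is the sum of the operator $\xi\mapsto\xi\otimes h$ and its adjoint. By \eqref{loc1}, the commutators of $\xi\mapsto\xi\otimes h$ with $B$ and with $B^*$ have norm $O(\theta^n)$ on $\F_n$. The spaces $\F_n$ are finite-dimensional, so these commutators are compact. By the Leibniz rule, the map $x\mapsto B(xy)-B(x)y$ is compact in $L^2(\M)$ whenever $y$ is a polynomial in the field operators.

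For a general $y$, Theorem \ref{main} and H\"older's inequality give
\[
\|B(xy)-B(x)y\|_2\le C_p\|A\|\,\|x\|_p\|y\|_{r(p)}.
\]
Since the polynomials are dense in $L^{r(p)}(\M)$, the corollary follows.
\end{proof}

\end{document}
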